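\documentclass[12pt]{article}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\ob{\overline{B}^0}
\def\ok{\overline{K}^0}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\ite{{\it et al.}}
\renewcommand{\thetable}{\Roman{table}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf THE WEAK PHASE $\alpha$ FROM $B\to\pi^+\pi^-$}
\centerline{\bf WITHOUT FIRST-ORDER SU(3) BREAKING}
\medskip
\bigskip

\begin{quote}
Flavor SU(3) fixes the penguin amplitude in $B^0\to\pi^+\pi^-$, and hence the
weak phase $\alpha$, with an error which in existing analyses is linear in the
strange quark mass. We remove this linear term. A relation among
$B^0\to\pi^+\pi^-,\,K^0\ok$ and $B^+\to K^0\pi^+,\,K^+\pi^0,\,K^+\eta,\,K^+\eta'$
is shown to have no correction of first order in SU(3) breaking or in $1/N_c$.
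Penguin amplitudes need not factorize, singlet and annihilation terms are kept,
and the required strong phases follow from measured CP asymmetries. For the
discrete solution favored by data we find $\alpha=(93.2\pm2.8\pm3.3)^\circ$.
The first error comes from the inputs and the second is an estimate of
second-order terms.
\end{quote}

\leftline{\qquad PACS codes: 11.30.Hv, 12.15.Hh, 13.25.Hw, 14.40.Nd}
\bigskip

The CP asymmetries in $B^0(t)\to\pi^+\pi^-$ are now known much more precisely
than the hadronic amplitude needed to interpret them. For a CP eigenstate $f$
one writes
\beq
\frac{\Gamma(\ob(t)\to f)-\Gamma(B^0(t)\to f)}
     {\Gamma(\ob(t)\to f)+\Gamma(B^0(t)\to f)}
= S_f\sin(\Delta m\,t)-C_f\cos(\Delta m\,t)~,
\eeq
and the averages of BaBar, Belle and LHCb results are~\cite{data}
\beq\label{CS}
C_{\pi\pi}=-0.314\pm0.030~,\qquad S_{\pi\pi}=-0.670\pm0.030~.
\eeq
If the magnitude of the penguin amplitude were known, these values would fix
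the Cabibbo-Kobayashi-Maskawa (CKM) phase $\alpha$ to better than $2^\circ$.

One way to control this amplitude is isospin symmetry~\cite{GL}. In
$B\to\pi\pi$ it currently leaves six solutions, one of them at
$(82.0^{+4.4}_{-3.5})^\circ$~\cite{B2pi}, while $B\to\rho\rho$ gives
$(92.6^{+4.5}_{-4.7})^\circ$~\cite{B2rho}. The world average including
$B\to\rho\pi$ is $(84.1^{+3.7}_{-3.0})^\circ$. A recent study of the conventions
used in $B\to\rho\pi$ revises it to $(87.0^{+11.8}_{-4.7})^\circ$~\cite{Zl}.

The other way is flavor SU(3)~\cite{GHLR}. Gronau and Rosner~\cite{GR04} took the
penguin amplitude from $B\to K\pi$. Two assumptions about SU(3) breaking led them
to $\alpha=(103\pm17)^\circ$ and $(107\pm13)^\circ$, with the upper limit
supplied by other CKM constraints, and they judged $9^\circ$ to be the best
precision attainable in this way. Their update,
$\gamma=(73\pm4^{+10}_{-8})^\circ$~\cite{GR07}, was indeed limited by SU(3)
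breaking. The U-spin comparison with $B_s\to K^+K^-$~\cite{Fl99} has given
$\gamma=(66.6^{+4.3+4.0}_{-5.0-3.0})^\circ$ using calculated form
factors~\cite{Fl07}, $(63.5^{+7.2}_{-6.7})^\circ$ in combination with
isospin~\cite{LHCb15}, and most recently $(65^{+11}_{-7})^\circ$ from asymmetries
alone~\cite{FJV}. Each of these results contains an unknown term linear in $m_s$
whose range is assumed. Global fits find that exact SU(3) describes the data
poorly~\cite{Bh}, and improve the description by modeling its breaking with form
factors and decay constants~\cite{fits}.

Closest to the present work is the proposal of Buras and Fleischer~\cite{BF},
developed by Charles~\cite{Ch}, to compare $B^0\to\pi^+\pi^-$ with
$B^0\to K^0\ok$. Its obstacle, identified in~\cite{BF}, is that the second decay
creates an $s\bar s$ pair where the first creates $u\bar u$. This first-order
effect~\cite{br} has been estimated using factorization and Regge
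arguments~\cite{WZ}.

In this Letter we measure it. The same pair creation occurs in $B^+\to K^+\eta$
and $K^+\eta'$, whose very different rates reflect interference of strange and
nonstrange components~\cite{Lip}. In the SU(3) limit these amplitudes form a
quadrangle with two $B^+\to K\pi$ amplitudes, once proposed as a way of finding
$\gamma$~\cite{quad}. (Symmetry breaking in related sum rules is studied
in~\cite{GGRR}.) We use the failure of the quadrangle to close as a measure of
SU(3) breaking. This leads to a double ratio in which linear terms cancel, as they
do in Grinstein's ratio of decay constants~\cite{Gr}. We first derive the double
ratio and its corrections, then express it in terms of observables, and finally
apply it to current data.

We assume the Standard Model and isospin symmetry. Amplitudes are normalized by
\beq
b_f\equiv\frac{|A_f|^2+|\bar A_f|^2}{2}=\frac{10^6\,\bar{\cal B}(B\to f)}{\Phi_f}~,
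\qquad \Phi_f\equiv\frac{2p^*_f}{m_B}~,
\eeq
where $\bar{\cal B}$ is the charge-averaged branching ratio and $p^*_f$ is the
final-state momentum. Eliminating $V^*_{cb}V_{cd}$ by unitarity, one has for
$f=\pi^+\pi^-$ or $K^0\ok$
\beq\label{amp}
A_f=P_fe^{-i\beta}+T_fe^{i\gamma}~,\qquad
\bar A_f=P_fe^{i\beta}+T_fe^{-i\gamma}~.
\eeq
Both $P_f$ and $T_f$ carry strong phases. Tree, exchange and up-minus-charm
penguin terms all belong to $T_f$. Define
$D_f+iS_f\equiv e^{-2i\beta}\bar A_fA_f^*/b_f$, so that $C_f^2+S_f^2+D_f^2=1$.
Squaring the identity $e^{-i\gamma}A_f-e^{i\gamma}\bar A_f=-2iP_f\sin\alpha$ gives
the known result~\cite{Ch}
\beq\label{Pf}
2|P_f|^2\sin^2\alpha=b_f\,(1-D_f\cos2\alpha-S_f\sin2\alpha)~.
\eeq
Thus $\alpha$ follows from the single hadronic quantity $|P_{KK}/P_{\pi\pi}|$.

To find this quantity we expand jointly in SU(3) breaking, $\epsilon\sim0.3$, and
in the suppression of disconnected quark lines, $\omega={\cal O}(1/N_c)$. In this
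expansion the nine pseudoscalar mesons form one multiplet~\cite{KL}. Let
$A_\pi,A_\eta,A_{\eta'}$ be the amplitudes for
$B^+\to K^+\pi^0,K^+\eta,K^+\eta'$, and let $\phi$ be the $\eta$--$\eta'$ mixing
angle in the quark-flavor basis~\cite{FKS}. We define amplitudes $A_j$ for
$B^+\to K^+(j\bar j)$ by
\bea\label{flav}
A_\pi&=&(A_u-A_d)/\sqrt2~,\nonumber\\
A_\eta&=&\cos\phi\,(A_u+A_d)/\sqrt2-\sin\phi\,A_s~,\\
A_{\eta'}&=&\sin\phi\,(A_u+A_d)/\sqrt2+\cos\phi\,A_s~.\nonumber
\eea
A single angle suffices. The rescaling which makes the nonet kinetic term
canonical is a flavor-covariant function of the quark masses, so it only
redefines the quark-line amplitudes introduced below. One rotation then
diagonalizes the mass matrix. The dependence of an amplitude on
$m^2_{\eta^{(\prime)}}$ is absorbed in the same way, since it amounts to inserting
the nonet mass matrix, which consists of a quark-mass term and a singlet term of
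order $1/N_c$. We do not expand in $\phi$.

The combination of interest is
\beq\label{Sig}
\Sigma\equiv A_s-A_d=c_\pi A_\pi+c_\eta A_\eta+c_{\eta'}A_{\eta'}~,
\eeq
where inverting (\ref{flav}) gives
\beq\label{cf}
c_\pi=\frac1{\sqrt2}~,\qquad c_\eta=-\sin\phi-\frac{\cos\phi}{\sqrt2}~,\qquad
c_{\eta'}=\cos\phi-\frac{\sin\phi}{\sqrt2}~.
\eeq

Write the light-quark charges in the electroweak penguin operators as
$e_j=\delta_{ju}-1/3$. The coefficient of $V^*_{tb}V_{tq}$ ($q=d,s$) in the weak
Hamiltonian then has two parts. The main part, ${\cal H}_P$, is a
$\bar b\to\bar q$ transition times a light-flavor singlet, and includes the charm
current-current operators. The other is a small electroweak operator for
$\bar b\to\bar qu\bar u$.

In our decays the flavor lines of a matrix element of ${\cal H}_P$ can be joined
in three ways, whatever the gluon exchanges or rescattering:
\begin{itemize}
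\item A created pair $j\bar j$ is shared between the two mesons, one containing
$\bar q$ and the other the spectator. We call this amplitude $p_{qj}$.
\item The created pair forms a meson by itself. This is the singlet, or hairpin,
amplitude $h_j$.
\item The $\bar q$ annihilates the spectator, and pairs $d\bar d$ and $j\bar j$
are created. This is the penguin annihilation amplitude $a_j$.
\end{itemize}
The last two have an additional quark loop and are of order $\omega$ relative to
the first. All our spectators are nonstrange. Writing $n$ for $u$ or $d$, and
taking quark-antiquark states with uniform signs, the matrix elements are
\beq\label{dec}
\begin{array}{llll}
B^0\to\pi^+\pi^-: & p_{nn}+a_n~,\qquad & B^+\to K^+(u\bar u): & p_{sn}+h_n~,\\
B^0\to K^0\ok: & p_{ns}+a_s~, & B^+\to K^+(d\bar d): & h_n~,\\
B^+\to K^0\pi^+: & p_{sn}~, & B^+\to K^+(s\bar s): & p_{ss}+h_s~.
\end{array}
\eeq
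CKM factors and lifetimes cancel in the following double ratio, which for the
contributions of ${\cal H}_P$ is identically
\beq\label{DR}
\frac{P_{\pi\pi}}{P_{KK}}\,\frac{\Sigma}{A(K^0\pi^+)}
=\left[\frac{p_{nn}\,p_{ss}}{p_{ns}\,p_{sn}}\right]
\left[\frac{1+a_n/p_{nn}}{1+a_s/p_{ns}}\right]
\left[1+\frac{h_s-h_n}{p_{ss}}\right]~.
\eeq

A single insertion of $m_s$ in $p_{qj}$ can lie on the line $q$, on the line $j$,
or on a sea-quark loop. The last is common to all four amplitudes, so that
\beq\label{lin}
p_{qj}=p\,[\,1+\epsilon_1\delta_{qs}+\epsilon_2\delta_{js}+{\cal O}(\epsilon^2)\,]~,
\eeq
with arbitrary complex $\epsilon_{1,2}={\cal O}(\epsilon)$. Both cancel in the
first bracket of (\ref{DR}), which is therefore $1+{\cal O}(\epsilon^2)$. The
ratios $a_n/p_{nn}$ and $a_s/p_{ns}$ are of order $\omega$ and coincide in the
SU(3) limit, so the second bracket is $1+{\cal O}(\epsilon\omega)$. The same
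argument applies to $h_n$ and $h_s$ in the third.

It remains to include the $\bar b\to\bar qu\bar u$ operators, both tree and
electroweak. The states $K^0\pi^+$, $K^+(d\bar d)$ and $K^+(s\bar s)$ contain no
valence $\bar u$. The $\bar u$ from the operator must therefore close into a loop
or annihilate the spectator, leaving the flavor flow of $p_{sj}$ or $h_j$. Such
terms can be absorbed in $p_{sj}$ and $h_j$. They are suppressed by
$|V_{ub}V_{us}/V_{tb}V_{ts}|\simeq0.02$ or by electroweak coefficients, and only
their SU(3)-breaking parts affect $\Sigma/A(K^0\pi^+)$, so we drop them. The large
tree and electroweak penguin amplitudes contribute only to $A_u$, which is absent
from $\Sigma$.

In the two $B^0$ decays the tree operators do not contribute to $P_f$, and an
electroweak $u$ loop is absorbed in $p_{nj}$ and $a_j$. What survives is the
color-suppressed electroweak penguin in $\pi^+\pi^-$, together with its
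exchange-type counterpart. It is doubly small, being suppressed by both
electroweak coefficients and color. We call its relative size $\delta_{EW}$ and
include it in the error. We have thus shown that
\beq\label{main}
|P_{\pi\pi}|=\frac{|P_{KK}|}{k}\,
\left[1+{\cal O}(\epsilon^2,\epsilon\omega,\delta_{EW})\right]~,\qquad
k\equiv\frac{|\Sigma|}{|A(B^+\to K^0\pi^+)|}~.
\eeq
Combining this with (\ref{Pf}) gives $\re(We^{-2i\alpha})=1-\rho$, where
\beq\label{W}
\rho\equiv\frac{b_{KK}}{k^2\,b_{\pi\pi}}~,\qquad
W\equiv D_{\pi\pi}+iS_{\pi\pi}-\rho\,(D_{KK}+iS_{KK})~,
\eeq
and hence
\beq\label{alpha}
2\alpha=\arg W\mp\arccos\frac{1-\rho}{|W|}~.
\eeq

To use this result one needs the relative phases of the three terms in
(\ref{Sig}), although they belong to different final states. The tree amplitude
which cancels in $\Sigma$ supplies them, because it interferes with each term.
Take $V^*_{tb}V_{ts}$ real and write the $B^\pm$ amplitudes as $X_f\pm iY_f$
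($f=\pi,\eta,\eta'$), with $Y_f$ proportional to $\im(V^*_{ub}V_{us})$. At leading
order only $A_u$ has a CP-odd part. Choosing this part real, we find from
(\ref{flav})
\beq\label{Y}
(Y_\pi,\,Y_\eta,\,Y_{\eta'})=y\,(1,\,\cos\phi,\,\sin\phi)~.
\eeq
The same sum of tree amplitudes governs $B^+\to\pi^+\pi^0$~\cite{GHLR,br}, so
\beq\label{y}
y=\frac{|V_{us}|}{|V_{ud}|}\,\frac{f_K}{f_\pi}\,\sqrt{b_{\pi^+\pi^0}}\,\sin\gamma
=0.635\,\sin\gamma~.
\eeq
The rate is $b_f=|X_f|^2+Y_f^2$, and the direct asymmetry ${\cal A}_f$
($B^-$ minus $B^+$) obeys ${\cal A}_fb_f=-2Y_f\,\im X_f$. Therefore
\beq\label{X}
\im X_f=-\frac{{\cal A}_f\,b_f}{2Y_f}~,\qquad
\re X_f=\pm\sqrt{b_f-Y_f^2-(\im X_f)^2}~,
\eeq
and we evaluate $\Sigma$ as $\sum_fc_fX_f$.

Equations (\ref{Y}) and (\ref{y}) have first-order corrections, from SU(3) breaking
and from singlet, annihilation and $u$-loop terms relative to the tree amplitude.
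We must check that these do not return a first-order error to $k$. Let the true
CP-odd amplitudes be $Y_f(1+x_f)e^{i\chi_f}$, with $x_f$ and $\chi_f$ small and
real. Differentiating (\ref{X}) gives
\beq\label{stab}
\frac{\delta k}{k}=\sum_f\left\{x_f\,\re\!\left[\frac{c_f}{\Sigma}
\left(\frac{(\im X_f)^2-Y_f^2}{\re X_f}-i\,\im X_f\right)\right]
-\chi_f\,\im\frac{c_fX_f}{\Sigma}\right\}~.
\eeq
The quantity in parentheses equals $-(iX_f\,\im X_f+Y_f^2)/\re X_f$. Every
coefficient in (\ref{stab}) is thus a combination of $\im(c_fX_f/\Sigma)$ and a
term proportional to $Y_f^2/(|\Sigma|\,\re X_f)$. The first vanishes at leading
order, where (\ref{dec}) makes all $X_f$ real multiples of $p$. The second is
suppressed by $y/|\Sigma|\simeq0.09$. The error in $k$ is again a product of two
small quantities, provided that no $|\re X_f|$ is much smaller than $|\im X_f|$ or
$Y_f$. The data satisfy this condition.

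\begin{table}[t]
\caption{Measured inputs~\cite{data} and the amplitudes obtained from
Eqs.~(\ref{Y})--(\ref{X}) with $\phi=41^\circ$ and $y=0.58$.}
\begin{center}\small
\begin{tabular}{lccccc}\hline\hline
Mode & $10^6\,\bar{\cal B}$ & ${\cal A}_f$ & $b_f$ & $Y_f$ & $X_f$\\ \hline
$B^+\to K^+\pi^0$ & $13.2\pm0.4$ & $0.027\pm0.012$ & 13.33 & 0.580 & $3.59-0.31i$\\
$B^+\to K^+\eta$ & $2.4\pm0.4$ & $-0.37\pm0.08$ & 2.448 & 0.438 & $\mp1.09+1.03i$\\
$B^+\to K^+\eta'$ & $70.4\pm2.5$ & $0.004\pm0.011$ & 73.51 & 0.381 & $8.56-0.39i$\\
$B^+\to K^0\pi^+$ & $23.9\pm0.6$ & & 24.13 & & \\ \hline
$B^0\to\pi^+\pi^-$ & $5.43\pm0.26$ & & 5.438 & & \\
$B^0\to K^0\ok$ & $1.21\pm0.16$ & & 1.232 & & \\ \hline
$B^+\to\pi^+\pi^0$ & $5.31\pm0.26$ & & 5.317 & & \\
$B^+\to\pi^+\eta$ & $4.02\pm0.27$ & & 4.07 & & \\
$B^+\to\pi^+\eta'$ & $2.7\pm0.9$ & & 2.79 & & \\
$B^+\to K^+\ok$ & $1.31\pm0.14$ & & 1.334 & & \\ \hline\hline
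\end{tabular}
\end{center}
\end{table}

We now apply these expressions to the data in Table~I. No fit is involved, and
errors are propagated linearly. For the mixing angle we take
$\phi=(41.0\pm1.5)^\circ$, based on the LHCb value
$(41.6^{+1.0}_{-1.2})^\circ$~\cite{LHCbeta} and the lattice value
$(39.3\pm2.0)^\circ$~\cite{ETM}.\footnote{The LHCb value has the accuracy needed
here. It is obtained from the $\eta'/\eta$ ratio in $B^0\to J/\psi\,\eta^{(\prime)}$
times the $\eta/\eta'$ ratio in $B_s\to J/\psi\,\eta^{(\prime)}$. A hairpin term of
relative size $\sigma$ changes these amplitude ratios to
$\tan(\phi\pm\sqrt2\sigma)$, and so cancels at first order in their product.}
Then $c_\eta=-1.190$ and $c_{\eta'}=0.291$. We set $y=0.58$, corresponding to
$\gamma\simeq65^\circ$. This choice hardly matters, since varying $\gamma$ in
(\ref{y}) from $55^\circ$ to $90^\circ$ moves $k$ by only about $\pm1\%$.

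Reversing all three signs in (\ref{X}) leaves $k$ unchanged, so we take
$\re X_\pi>0$. A negative $\re X_{\eta'}$ would give $|h_n|>|p_{sn}|$, contrary to
the suppression of hairpin amplitudes. The small amplitude $X_\eta$ leaves two
solutions:
\beq\label{sol}
\begin{array}{llll}
{\rm I}~(\re X_\eta<0): & \Sigma=6.32-1.56i~, & k=1.326~, & h/p=0.16+0.14i~,\\
{\rm II}~(\re X_\eta>0): & \Sigma=3.73-1.56i~, & k=0.824~, & h/p=0.40+0.16i~.
\end{array}
\eeq
Here $h/p\equiv A_d/A(K^0\pi^+)$, with the phase of the denominator given at
leading order by that of $X_\pi$. In (\ref{alpha}) the two solutions will lead to
$\alpha=93^\circ$ and $79^\circ$.

They predict nonstrange penguin rates differing by a factor 2.6, so a leading-order
test can distinguish them. In $B^+\to\pi^+\eta^{(\prime)}$ the amplitude for the
component $(u\bar u+d\bar d)/\sqrt2$ is $A(\pi^+\pi^0)+\sqrt2\,(1+h/p)Z$, and that
for $s\bar s$ is $(h/p)Z$, where $Z$ is the penguin amplitude with
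$|Z|=|A(K^+\ok)|/k$. The sum of the two rates is independent of $\phi$:
\bea\label{test}
b_{\pi^+\eta}+b_{\pi^+\eta'}-b_{\pi^+\pi^0}&=&Q+2J\sqrt{Q\,b_{\pi^+\pi^0}}~,\\
Q&\equiv&\left(2|1+h/p|^2+|h/p|^2\right)b_{K^+\ok}/k^2~.\nonumber
\eea
The coefficient $J$ describes tree-penguin interference. Let $u$ be the ratio
$T_f/P_f$ for a pure $\bar b\to\bar d$ penguin amplitude, so that
$Z\propto e^{-i\beta}+ue^{i\gamma}$ while $A(\pi^+\pi^0)\propto e^{i\gamma}$.
Averaging over charges gives
\beq\label{J}
|J|\le\frac{|u-\cos\alpha|}{\sqrt{|u-\cos\alpha|^2+\sin^2\alpha}}~.
\eeq
The ratio $u$ contains a factor $|V_{ub}V_{ud}/V_{tb}V_{td}|\simeq0.4$ and is
reduced further by cancellation between up and charm loops. We assume
$|u|\le0.3$, several times the perturbative expectation~\cite{BBHL}.

The left-hand side of (\ref{test}) is measured to be $1.5\pm1.0$. Solution I has
$Q=2.1$ and agrees with it without any interference. Solution II has $Q=8.1$ and
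needs $J=-0.50$, which by (\ref{J}) requires $|u|>0.36$ even for the most
favorable strong phases. This disfavors solution II, although a leading-order test
does not strictly exclude it. We adopt solution I, which also has the smaller
hairpin amplitude:
\beq\label{k}
k=1.326\pm0.047\pm0.054~.
\eeq
The second error is due to $\phi$, which lowers $k$ by $2.7\%$ per degree. The first
combines $2.8\%$, $0.9\%$ and $0.2\%$ from ${\cal A}_\eta$, ${\cal A}_{\eta'}$ and
${\cal A}_\pi$ with $1.3\%$, $1.2\%$, $0.7\%$ and $0.6\%$ from the rates for
$K^0\pi^+$, $K^+\eta$, $K^+\eta'$ and $K^+\pi^0$. For this solution (\ref{stab})
reads
\beq\label{stabn}
\delta k/k=-0.015\,x_\pi+0.098\,x_\eta-0.004\,x_{\eta'}
-0.061\,\chi_\pi+0.136\,\chi_\eta-0.075\,\chi_{\eta'}~,
\eeq
which confirms the expected suppression.

Equation (\ref{alpha}) also involves the asymmetries in $B^0\to K^0\ok$. The present
values, $C_{KK}=0.0\pm0.4$ and $S_{KK}=-0.8\pm0.5$~\cite{data}, are too imprecise
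to be useful. They are hardly needed, however, when $\alpha$ is near $90^\circ$.
From (\ref{amp}),
\beq\label{u}
b_{KK}=|P_{KK}|^2\,(1-2\cos\alpha\,\re u+|u|^2)~,
\eeq
in which the term linear in $u$ is multiplied by $|\cos\alpha|<0.1$. We therefore
set $u=0$, or $D_{KK}=1$ and $S_{KK}=0$. For $|u|\le0.3$ this changes $|P_{KK}|$ by
no more than about $6\%$.

With $\rho=0.1289$ and $D_{\pi\pi}=-0.673$ one has $|W|=1.045$ and
$\arg W=219.9^\circ$, so that
\beq
2\alpha=219.9^\circ\mp33.5^\circ~,\qquad
\alpha=93.2^\circ~~{\rm or}~~126.7^\circ~~({\rm mod}~180^\circ)~.
\eeq
A positive $D_{\pi\pi}$ gives no solution for central values, although one near
$155^\circ$ appears within errors. As is usual, we discard the distant solutions
using other CKM constraints. Setting $k=1$ would have given $85.1^\circ$, so the
SU(3) breaking measured in (\ref{k}) shifts $\alpha$ by $8^\circ$.

Near $93.2^\circ$ the variation of (\ref{alpha}) is
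\beq\label{var}
\delta\alpha=25.5^\circ\,\frac{\delta k}{k}
-12.8^\circ\,\delta\ln\frac{b_{KK}}{b_{\pi\pi}}
-43.6^\circ\,\delta S_{\pi\pi}-23.0^\circ\,\delta C_{\pi\pi}~.
\eeq
The errors are $1.7^\circ$ from $b_{KK}$, $0.6^\circ$ from $b_{\pi\pi}$, $1.4^\circ$
from $k$, and $1.6^\circ$ from the asymmetries (\ref{CS}), for which we allow a
correlation of $+0.3$. Their sum in quadrature is $2.8^\circ$.

\begin{table}[t]
\caption{Estimates of the remaining relative corrections to $|P_{\pi\pi}|$.}
\begin{center}\small
\begin{tabular}{llc}\hline\hline
Source & Estimate & Size\\ \hline
First bracket of (\ref{DR}) & $|\epsilon_1\epsilon_2|\simeq0.2\times0.3$ & 6\%\\
Second bracket of (\ref{DR}) & $\epsilon\,|a/p|\simeq0.3\times0.18$ & 5\%\\
Third bracket of (\ref{DR}) & $\epsilon\,|A_d/\Sigma|\simeq0.3\times0.16$ & 5\%\\
Electroweak penguin & $\delta_{EW}$ & 5\%\\
Phase reference, Eq.~(\ref{stabn}) & $x_f,\chi_f\sim0.2$, in quadrature & 4\%\\
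Up-minus-charm penguin, Eq.~(\ref{u}) & $|u|\le0.3$ & 6\%\\ \hline
Sum in quadrature & & 13\%\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The theoretical corrections are listed in Table~II. The value $|a/p|\simeq0.18$
follows from comparing $\bar{\cal B}(B_s\to\pi^+\pi^-)\simeq0.7\times10^{-6}$
\cite{data} with $B^+\to K^0\pi^+$. It is close to $|h/p|=0.21$, so that
$\omega\simeq0.2$. The electroweak penguin is related to the color-suppressed tree
amplitude $C$ by the factor
$\frac32|c_9/c_1|\,|V_{tb}V_{td}/V_{ub}V_{ud}|\simeq0.03$, where $c_i$ are Wilson
coefficients~\cite{GPY}. Taking $|C|\simeq1.3$, which is $40\%$ of the total tree
amplitude $\sqrt2\,|A(\pi^+\pi^0)|$, and $|P_{\pi\pi}|=0.84$, gives
$\delta_{EW}\simeq0.05$. Converting the total by (\ref{var}), we obtain
\beq\label{res}
\alpha=(93.2\pm2.8\pm3.3)^\circ~.
\eeq

The absence of first-order terms has been derived, but the second error in
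(\ref{res}) is a power-counting estimate and not a bound. Adding the entries of
Table~II linearly would give $8^\circ$. For comparison, the same power counting
assigns $8^\circ$ to a single uncancelled first-order term. The assumption on $u$
can be dropped once $S_{KK}$ and $C_{KK}$ are measured well, since (\ref{alpha})
holds for any $u$. For $C_{KK}=0$, $D_{KK}>0$ and $S_{KK}=+0.5,\,-0.5,\,-0.8$ it
gives $\alpha=93.6^\circ,\,94.6^\circ,\,97.5^\circ$.

The result (\ref{res}) agrees with the indirect value $(91.2^{+2.0}_{-1.0})^\circ$
quoted in~\cite{Zl}, and lies $1.8$ standard deviations above the $B\to\pi\pi$
isospin solution of~\cite{B2pi}. With $\beta=22.6^\circ$ it corresponds to
$\gamma=(64.2\pm4.3)^\circ$, to be compared with $(63.2^{+2.3}_{-2.2})^\circ$ from
tree-level decays~\cite{LHCbg}. The total error is about half that
of~\cite{GR07,FJV} and is smaller than that of every SU(3) or U-spin determination
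quoted above. It matches the precision of the $B\to\rho\rho$ isospin analysis
while using independent data, but does not reach that of the tree-level
measurement.

As a last application, we address the question left open in~\cite{GR04}, whether
the $B\to K\pi$ penguin amplitude exceeds that of $B\to\pi\pi$ by a factor
$f_K/f_\pi$. The decay $B^+\to K^+\ok$ measures $p_{ns}$ with no penguin
annihilation term. By (\ref{lin}), and up to second-order corrections,
\beq
\left|\frac{p_{sn}}{p_{nn}}\right|=\left|\frac{p_{ss}}{p_{ns}}\right|
=\left|\frac{V_{td}}{V_{ts}}\right|\frac{|\Sigma|}{\sqrt{b_{K^+\ok}}}
=1.17\pm0.09\pm0.12~.
\eeq
We have used $|V_{td}/V_{ts}|=0.207\pm0.003$ from neutral $B$ mixing~\cite{data},
and the second error comes from the first, third, fifth and sixth entries of
Table~II. The central value is close to $f_K/f_\pi=1.19$, although unity is not
excluded. Together with (\ref{k}), it supports the sizes of $\epsilon_1$ and
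$\epsilon_2$ used in Table~II. Further progress depends mainly on the rates and CP
asymmetries of $B^0\to K^0\ok$ and $B^+\to K^+\eta$, and on the rate of
$B^+\to\pi^+\eta'$, which would sharpen the choice between the two solutions in
(\ref{sol}).

\end{document}
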